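\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\nn}[1]{\lVert#1\rVert_2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\title{The price of stationarity: dual quantization in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the optimal quadratic dual quantization error of every square integrable random vector in a Hilbert space, the size of a quantization being measured by its entropy. At entropy $R$ this error is comparable to $\sum_{k\ge0}2^{k/2}\ee(2^kR)$, where $\ee$ is the error of regular quantization. In particular, a stationary quantization with finite entropy and finite variance exists if and only if this series converges. If stationarity is required at every point of a set, the series is replaced by Talagrand's chaining functional.

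We also prove a coding theorem which yields exact constants. It provides a functional dual quantization, with its sharp rate, for Gaussian processes smoother than Brownian motion; for Brownian motion itself none exists. For finite grids, we obtain the exact asymptotics of product distributions at a fixed number of bits per coordinate, and two-sided bounds with universal constants for all convex bodies.
\end{abstract}

\bigskip
\noindent{\em Keywords: Dual quantization, Stationarity, Functional quantization, Unbiased compression, Rate-distortion theory, Generic chaining.}

\bigskip
\noindent{\em MSC 2020: 60E99, 60G15, 94A34, 65D32}

\section{Introduction and motivation}

To quantize a random vector (r.v.) $X$ is to replace it by a discrete r.v.\ $\widehat X$ which is close to $X$ in quadratic mean. If $\widehat X$ may take $n$ values, the smallest error $e_{n,2}(X)$ is reached by projecting $X$ on a well chosen grid. This is regular, or Voronoi, quantization, for which we refer to Graf and Luschgy~\cite{GL}.

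Pag\`es and Wilbertz~\cite{PW1} introduced {\em dual quantization}, where one requires in addition the {\em stationarity property}
\begin{equation}\label{eq:stat}
\E\big(\widehat X\,|\,X\big)=X .
\end{equation}
The smallest error is then denoted by $d_{n,2}(X)$. Under~(\ref{eq:stat}), every function $F$ with a Lipschitz differential satisfies
\[
\big|\E\,F(\widehat X)-\E\,F(X)\big|\le\tfrac12[F']_{\rm Lip}\,\E|X-\widehat X|^2 ,
\]
and $\widehat X$ dominates $X$ in the convex order (see~\cite{JP} for applications). The same constraint is standard in distributed learning, under the name of unbiased compression.

The basic question is how much~(\ref{eq:stat}) costs. For a fixed density on $\R^d$ and $n\to\infty$, the dual Zador theorem of~\cite{PW2} shows that it costs a constant factor. For the Euclidean ball, the trade-off between variance and number of bits has been studied in~\cite{GKMM,SSR}. For a general distribution at a given level, the comparison available in~\cite{PW1,PW2} is $d_{n,2}\ge e_{n,2}$. Moreover, on a finite grid~(\ref{eq:stat}) forces $X$ to be bounded and finite dimensional. For this reason~\cite{PW1} gives up stationarity outside the convex hull of the grid, and the functional quantization of processes~\cite{LP} has had no dual counterpart.

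\medskip
In this paper we answer the question for all distributions at once. We allow countable grids and bound the entropy of $\widehat X$ by $R$, which plays the role of $\log n$. Let $\ee(R)$ and $\dd(R)$ be the resulting regular and dual errors of a square integrable r.v.\ with values in a Hilbert space, and set
\begin{equation}\label{eq:Sigma}
\Sigma(R)=\sum_{k\ge0}2^{k/2}\,\ee(2^kR).
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that, for $R\ge1$ and $0<\eta\le1$,
\begin{equation}\label{eq:intro}
\dd(R)\ge\frac1{17}\,\Sigma(R)
\qquad\text{and}\qquad
\dd\big((1+\eta)R+1\big)\le\frac3{\sqrt\eta}\,\Sigma(R).
\end{equation}
Nothing else is assumed on $X$ or on the dimension. Thus the dual error at one level is governed by the regular errors at all finer levels. Its ratio to the regular error may be bounded, large or infinite, and~(\ref{eq:Sigma}) tells which case occurs.

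The upper bound comes from applying to optimal regular quantizers the randomized multilevel estimator of McLeish~\cite{McL} and Rhee and Glynn~\cite{RG} (see also~\cite{Gi}). The substance of~(\ref{eq:intro}) is the lower bound, which says that no stationary quantization does essentially better. Maurey's device~\cite{Pi} of averaging conditionally independent copies of $\widehat X$ bounds each term of~(\ref{eq:Sigma}), but not their sum. To control the sum, we observe $X$ in Gaussian noise, following Zadik's proof~\cite{Za} of the majorizing measure theorem. That proof relies on the rate-distortion integral of Liu~\cite{Liu}. The new ingredient is a penalized estimator whose penalty is built from the stationary quantization itself.

\medskip
Section~\ref{sec:defs} contains the definitions and two constructions. In Section~\ref{sec:main} we prove~(\ref{eq:intro}), and then a coding theorem which identifies $\dd$, constants included, with the value of a convex problem. We also treat stationarity at every point of a set, the ``intrinsic'' setting of~\cite{PW1}. Section~\ref{sec:gauss} deals with functional dual quantization. The Gaussian convex problem used there was solved, for stationary sources and errors uncorrelated with the source, by Derpich, {\O}stergaard and Goodwin~\cite{DOG}; see also~\cite{AR}. Property~(\ref{eq:stat}) is stronger than uncorrelatedness, and we obtain it exactly, with one deterministic grid and no dither shared with the decoder. In Section~\ref{sec:finite} we return to finite grids and to $d_{n,2}$.

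\bigskip
{\sc Notation:} $\bullet$ $(\HH,|\cdot|)$ is a real separable Hilbert space, and $\nn{Z}=(\E|Z|^2)^{1/2}$.

\noindent$\bullet$ A r.v.\ is discrete if it takes countably many values. The probability space is extended whenever auxiliary randomness is needed.

\noindent$\bullet$ $H$, $h$, $I$ and $\KL$ denote entropy, differential entropy, mutual information and relative entropy. Logarithms are natural. We use the textbook properties of these quantities freely (see~\cite{CT}).

\noindent$\bullet$ $|\Gamma|$ is the cardinality of a set $\Gamma$, and $|x|_1$ is the $\ell^1$-norm of $x\in\R^d$.

\section{Dual quantization under an entropy constraint}\label{sec:defs}

\subsection{Definitions}

\begin{definition}
Let $X\in L^2_{\HH}(\Prob)$ and $R\ge0$. A r.v.\ $Y\in L^2_\HH(\Prob)$ is called stationary if $\E(Y|X)=X$. We use the convention $\inf\emptyset=+\infty$.

\smallskip\noindent$(a)$ The regular and dual quantization errors at entropy $R$ are
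\begin{align*}
\ee(R)&=\inf\big\{\nn{X-\widehat X}:\ \widehat X\text{ discrete},\ H(\widehat X)\le R\big\},\\
\dd(R)&=\inf\big\{\nn{X-\widehat X}:\ \widehat X\text{ discrete and stationary},\ H(\widehat X)\le R\big\}.
\end{align*}
$(b)$ Their Shannon counterparts are
\begin{align*}
\ee^*(R)&=\inf\big\{\nn{X-Y}:\ I(X;Y)\le R\big\},\\
\dd^*(R)&=\inf\big\{\nn{X-Y}:\ Y\text{ stationary},\ I(X;Y)\le R\big\}.
\end{align*}
We add a subscript when the r.v.\ is not $X$.
\end{definition}

\noindent{\bf Remarks.} $\bullet$ These four functions are non-increasing, and $\ee^*\le\ee\le\dd$, $\dd^*\le\dd$.

\smallskip\noindent$\bullet$ By~\cite{PW1}, $d_{n,2}(X)$ is the infimum of $\nn{X-\widehat X}$ over stationary r.v.s taking at most $n$ values. Hence $\dd(\log n)\le d_{n,2}(X)$, and all lower bounds on $\dd$ apply to finite grids.

\smallskip\noindent$\bullet$ The problem defining $\dd^*$ is convex in the conditional distribution of $Y$ given $X$, since stationarity is a linear constraint and $I(X;Y)$ is convex. In particular $(\dd^*)^2$ is a convex function.

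\subsection{Two constructions}

The first one is the single term estimator of~\cite{McL,RG}, with entropy in the role of cost.

\begin{lemma}\label{lem:ml}
Let $L>0$ and $0<\theta\le2/3$. Let $(\Delta_k)_{k\ge1}$ be discrete r.v.s, measurable with respect to a $\sigma$-field $\mathcal G$, such that
\[
H(\Delta_k)\le2^kL\qquad\text{and}\qquad A:=\sum_{k\ge1}2^{k/2}\nn{\Delta_k}<+\infty .
\]
Set $V=\sum_{k\ge1}\Delta_k$. There is a discrete r.v.\ $\widehat V$ with
\[
\E(\widehat V|\mathcal G)=V,\qquad H(\widehat V)\le\theta L+1,\qquad\nn{\widehat V-V}\le A/\sqrt\theta .
\]
\end{lemma}

\begin{proof}
We may assume $A>0$. Set $p_k=\theta2^{-k/2}\nn{\Delta_k}/A$ for $k\ge1$, so that $\sum_{k\ge1}2^kp_k=\theta$. Set $p_0=1-\sum_{k\ge1}p_k$ and $\Delta_0=0$. Let $\kappa$ be independent of $\mathcal G$ with distribution $(p_k)$, and let $\widehat V=\Delta_\kappa/p_\kappa$. Then
\[
\E|\widehat V|^2=\sum_{k\ge1,\,p_k>0}\frac{\nn{\Delta_k}^2}{p_k}=\frac{A^2}\theta
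\]
and $\E(\widehat V|\mathcal G)=V$, which gives the error bound. Since $k\le2^{k-1}$, we have $\E\,\kappa\le\theta/2$. Comparing the law of $\kappa$ with $(2^{-k-1})_{k\ge0}$ yields
\begin{equation}\label{eq:Hkappa}
H(\kappa)\le(1+\E\,\kappa)\log2\le\tfrac43\log2<1 .
\end{equation}
Finally $H(\widehat V)\le H(\kappa)+\sum_{k\ge1}p_kH(\Delta_k)\le1+\theta L$.
\end{proof}

The second one turns mutual information into entropy. It uses the strong functional representation lemma of Li and El~Gamal~\cite{LE}: if $W,Y$ take values in Polish spaces and $I=I(W;Y)<+\infty$, there are a r.v.\ $U$ independent of $W$ and a measurable map $f$ such that $(W,f(W,U))$ has the law of $(W,Y)$ and
\[
H\big(f(W,U)\,|\,U\big)\le I+\log(1+I/\log2)+4\log2 .
\]
We remove $U$ by sampling, an idea which goes back to Newman~\cite{Ne}.

\begin{lemma}\label{lem:derand}
Let $W,Y\in L^2_\HH(\Prob)$ with $I(W;Y)\le R$, and let $M\ge1$ be an integer. There is a discrete r.v.\ $\widehat Y$, which is a function of $W$ and of a new independent r.v., such that
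\begin{gather*}
H(\widehat Y)\le R+\log(R+1)+\log M+5,\qquad\nn{\widehat Y-W}\le\nn{Y-W},\\
\nn{\E(\widehat Y|W)-\E(Y|W)}\le M^{-1/2}\nn{Y-W}.
\end{gather*}
\end{lemma}

\begin{proof}
For $u=(u_1,\ldots,u_M)$ let
\begin{gather*}
\alpha_1(u)=\frac1M\sum_jH\big(f(W,u_j)\big),\qquad\alpha_2(u)=\frac1M\sum_j\E|f(W,u_j)-W|^2,\\
\alpha_3(u)=\E\Big|\frac1M\sum_jf(W,u_j)-\E(Y|W)\Big|^2 .
\end{gather*}
When the $u_j$ are independent copies of $U$, the three means are $H(f(W,U)|U)$, $\nn{Y-W}^2$ and $\nn{Y-\E(Y|W)}^2/M\le\nn{Y-W}^2/M$. The mean of an integrable r.v.\ in $\R^3$ lies in the convex hull of its range. By Carath\'eodory's theorem, the mean of $(\alpha_1,\alpha_2,\alpha_3)$ is therefore a convex combination of its values at four points $u$.

Independently of everything else, draw one of these four points with the corresponding weights, draw $j$ uniformly, and set $\widehat Y=f(W,u_j)$. The two draws add at most $\log(4M)$ to the entropy, and $\log(1/\log2)+6\log2<5$. The second bound is an equality, and the third follows from the convexity of $\nn{\cdot}^2$.
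\end{proof}

Taking $W=X$ and $M=1$, and noting that $\log(r+1)+5\le r$ for $r\ge8$, we get
\begin{equation}\label{eq:ee}
\ee(2r)\le\ee^*(r),\qquad r\ge8 .
\end{equation}

\section{Dual versus regular quantization}\label{sec:main}

\subsection{An integral inequality for stationary approximations}

\begin{prop}\label{prop:key}
For every $X\in L^2_\HH(\Prob)$ and every $R>0$,
\[
\int_{2R}^{\infty}\ee^*(r)\,\frac{dr}{\sqrt r}\le4\sqrt R\;\dd^*(R).
\]
\end{prop}

\begin{proof}
Let $Y$ be stationary with $I(X;Y)\le R$, and set $D=\nn{X-Y}^2$. We have to bound the integral by $4\sqrt{RD}$.

\smallskip\noindent{\em Step 1: reduction to a finite set.} Let $(\mathcal F_l)$ be increasing finite $\sigma$-fields generating $\sigma(X)$, and let $X_l=\E(X|\mathcal F_l)$, so that $X_l\to X$ in $L^2$. Let $Y_l$ be the orthogonal projection of $Y$ on the span of the values of $X_l$. Then
\[
\E(Y_l|X_l)=X_l,\qquad I(X_l;Y_l)\le R,\qquad\nn{Y_l-X_l}\le\nn{Y-X_l}\to\sqrt D .
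\]
Moreover $\ee^*(r)\le\ee^*_{X_l}(r)+\nn{X-X_l}$, as one sees by taking an approximation of $X_l$ conditionally independent of $X$ given $X_l$. By Fatou's lemma we may thus assume that $\HH=\R^N$ and that the law of $X$ has a finite support $T$. We may also assume that $|T|\ge2$ and $D>0$, since otherwise the integral vanishes.

\smallskip\noindent{\em Step 2: a penalized estimator.} Let $G$ be a standard Gaussian vector independent of $(X,Y)$, and set
\[
Z_s=sX+G,\qquad m(s)=\E\big|X-\E(X|Z_s)\big|^2 .
\]
We claim that, for every $a>0$,
\begin{equation}\label{eq:area}
\int_a^\infty m(s)\,ds\le\frac{2R}a+aD .
\end{equation}
Let $\nu$ be the law of $Y$ and $\nu_x$ its conditional law given $X=x$. For $x\in T$ set
\[
\psi(x)=\frac1a\KL(\nu_x|\nu)+\frac a2\int|y-x|^2\,\nu_x(dy),
\]
so that $\E\,\psi(X)\le R/a+aD/2$. Consider the random function
\[
\Phi(s)=\psi(X)+\max_{x\in T}\Big\{\langle G,x-X\rangle-\frac s2|x-X|^2-\psi(x)\Big\}.
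\]
The choice $x=X$ shows that $\Phi\ge0$. Let $\xi_s$ be the first maximizer in a fixed ordering of $T$. It also maximizes $\langle Z_s,x\rangle-\frac s2|x|^2-\psi(x)$, so it is a function of $Z_s$ and $\E|\xi_s-X|^2\ge m(s)$. The function $\Phi$ is continuous and piecewise affine, with slope $-\frac12|\xi_s-X|^2$. Therefore
\begin{equation}\label{eq:Phi}
\frac12\int_a^\infty m(s)\,ds\le\E\,\Phi(a).
\end{equation}

Stationarity enters in the estimate of $\Phi(a)$. Since $\nu_x$ has mean $x$,
\[
\int|y-X|^2\,\nu_x(dy)=|x-X|^2+\int|y-x|^2\,\nu_x(dy).
\]
With $\varphi(y)=a\langle G,y-X\rangle-\frac{a^2}2|y-X|^2$, this gives for every $x\in T$
\[
a\Big\{\langle G,x-X\rangle-\frac a2|x-X|^2-\psi(x)\Big\}=\int\varphi\,d\nu_x-\KL(\nu_x|\nu)\le\log\int e^{\varphi}\,d\nu ,
\]
by the Gibbs variational inequality. The right-hand side does not depend on $x$. Since $\E\,e^{\varphi(y)}=1$ for each $y$, its expectation is non-positive by Jensen's inequality. Hence $\E\,\Phi(a)\le\E\,\psi(X)$, and~(\ref{eq:area}) follows from~(\ref{eq:Phi}).

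\smallskip\noindent{\em Step 3: from estimation to quantization.} Here we argue as in~\cite{Za}. Let $i(s)=I(X;Z_s)$. The identity of Guo, Shamai and Verd\'u~\cite{GSV} reads $i'(s)=s\,m(s)$, with $i(0)=0$. By the data processing inequality, $\ee^*(i(s))^2\le m(s)$. As $\ee^*\circ i$ is non-increasing,
\[
i(s)\ge\int_0^su\,\ee^*(i(u))^2\,du\ge\frac{s^2}2\,\ee^*(i(s))^2 .
\]
By~(\ref{eq:area}) we have $\inf m=0$, so $\ee^*$ vanishes on $[\sup i,\infty)$. The change of variable $r=i(s)$ then yields
\[
\int_{i(a)}^\infty\ee^*(r)\frac{dr}{\sqrt r}=\int_a^\infty\frac{\ee^*(i(s))}{\sqrt{i(s)}}\,s\,m(s)\,ds\le\sqrt2\Big(\frac{2R}a+aD\Big).
\]
Finally,
\[
i(a)\le I(X;Y)+I(X;Z_a|Y)\le R+\frac{a^2D}2,
\]
because $I(X;Z_a|Y)$ is at most the mean relative entropy of $\mathcal N(aX,I_N)$ with respect to $\mathcal N(aY,I_N)$. The choice $a=\sqrt{2R/D}$ gives $i(a)\le2R$ and the bound $4\sqrt{RD}$.
\end{proof}

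\subsection{The two-sided formula}

\begin{thm}\label{thm:main}
Let $X\in L^2_\HH(\Prob)$, let $\Sigma$ be defined by~(\ref{eq:Sigma}), and let $R\ge1$.

\smallskip\noindent$(a)$ For every $\eta\in(0,1]$,
\[
\Sigma(R)\le17\,\dd(R)\qquad\text{and}\qquad\dd\big((1+\eta)R+1\big)\le3\,\eta^{-1/2}\,\Sigma(R).
\]
$(b)$ One has $\Sigma(16R)\le(1+\sqrt2)\,\dd^*(R)$ and $\dd(33R)\le8\,\dd^*(R)$.

\smallskip\noindent$(c)$ There is a square integrable stationary quantization of $X$ with finite entropy if and only if $\sum_{k\ge0}2^{k/2}\ee(2^k)<+\infty$.
\end{thm}

\begin{proof}
{\em Lower bounds.} For $k\ge4$, inequality~(\ref{eq:ee}) and the monotonicity of $\ee^*$ give
\[
(\sqrt2-1)\sqrt R\;2^{k/2}\,\ee(2^kR)\le\int_{2^{k-2}R}^{2^{k-1}R}\ee^*(r)\frac{dr}{\sqrt r}.
\]
Summing and applying Proposition~\ref{prop:key}, we get
\[
4\,\Sigma(16R)=\sum_{k\ge4}2^{k/2}\ee(2^kR)\le4(1+\sqrt2)\,\dd^*(R).
\]
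The first four terms of $\Sigma(R)$ add up to at most $3(1+\sqrt2)\,\ee(R)$. Since $\ee\le\dd$ and $\dd^*\le\dd$, we obtain $\Sigma(R)\le7(1+\sqrt2)\,\dd(R)\le17\,\dd(R)$.

\smallskip\noindent{\em Upper bounds.} Assume $\Sigma(R)<+\infty$ and let $\Sigma'>\Sigma(R)$. Choose discrete r.v.s $\widehat X_k$, $k\ge0$, with
\begin{equation}\label{eq:chain}
H(\widehat X_k)\le2^kR\qquad\text{and}\qquad\sum_{k\ge0}2^{k/2}\nn{X-\widehat X_k}\le\Sigma' .
\end{equation}
Apply Lemma~\ref{lem:ml} to $\Delta_k=\widehat X_k-\widehat X_{k-1}$, with $L=3R/2$, $\theta=2\eta/3$, and $\mathcal G$ generated by $X$ and the $\widehat X_k$. Here $V=X-\widehat X_0$ and $A\le(1+\sqrt2)\Sigma'$. The r.v.\ $\widehat X_0+\widehat V$ is stationary and has entropy at most $(1+\eta)R+1$. Its error is at most $(1+\sqrt2)\sqrt{3/(2\eta)}\,\Sigma'\le3\eta^{-1/2}\Sigma'$. This completes~$(a)$.

Taking $\eta=1$, we get $\dd(33R)\le3\,\Sigma(16R)\le8\,\dd^*(R)$, which completes~$(b)$. Claim~$(c)$ follows from~$(a)$, because the finiteness of $\Sigma(R)$ does not depend on~$R$.
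\end{proof}

\noindent{\bf Remarks.} $\bullet$ Suppose that $\ee(r)\asymp r^{-\alpha}$ as $r\to\infty$. Then $\dd(R)\asymp\ee(R)$ if $\alpha>1/2$, and $\dd\equiv+\infty$ if $\alpha\le1/2$. If $\ee(r)\asymp r^{-1/2}(\log r)^{-\alpha}$ with $\alpha>1$, then $\dd(R)\asymp\ee(R)\log R$.

\smallskip\noindent$\bullet$ The theorem also covers approximate stationarity. Let $H(\widehat X)\le R$ and $\beta=\nn{\E(\widehat X|X)-X}$. Applying~$(a)$ to the r.v.\ $\E(\widehat X|X)$, for which $\widehat X$ is stationary, we find
\[
\nn{X-\widehat X}\ge\frac1{17}\sum_{k\ge0}2^{k/2}\big(\ee(2^kR)-\beta\big)_+ .
\]

\subsection{Exact constants}

The factors $33$ and $8$ in Theorem~\ref{thm:main}$(b)$ can be replaced by $1+o(1)$ when the tail of the series~(\ref{eq:Sigma}) decays fast enough.

\begin{thm}[Coding theorem]\label{thm:coding}
For every $X\in L^2_\HH(\Prob)$, every $R>0$ and every integer $S\ge1$,
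\[
\dd\big(R+\log(R+1)+2\log S+7\big)\le\Big(1+\frac2{\sqrt S}\Big)\dd^*(R)+8\sqrt S\,\Sigma(S).
\]
\end{thm}

\begin{proof}
Assume that the right-hand side is finite. Let $\Sigma'>\Sigma(S)$ and choose $(\widehat X_k)$ as in~(\ref{eq:chain}), with $S$ in place of $R$. Replacing $\widehat X_0$ by $\E(X|\widehat X_0)$ increases neither its entropy nor its error, so we may assume that $W:=\widehat X_0$ satisfies $\E(X|W)=W$. Let $Y$ be stationary with $I(X;Y)\le R$, and take it conditionally independent of $W$ given $X$. Then
\[
\E(Y|W)=W,\qquad I(W;Y)\le R,\qquad\sigma:=\nn{Y-W}\le\nn{Y-X}+\Sigma' .
\]
Let $\widehat Y$ be given by Lemma~\ref{lem:derand} with $M=S^2$. Its bias $b=W-\E(\widehat Y|W)$ satisfies $\nn b\le\sigma/S$. Since $b$ is a function of $W$, we also have $H(b)\le S$.

Now apply Lemma~\ref{lem:ml} with $L=S$, $\theta=1/(2S)$,
\[
\Delta_1=b,\qquad\Delta_{k+1}=\widehat X_k-\widehat X_{k-1}\quad(k\ge1),
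\]
and $\mathcal G$ generated by $X$ and the $\widehat X_k$. Here $V=X-\E(\widehat Y|W)$ and $A\le\sqrt2\,\sigma/S+\sqrt2(1+\sqrt2)\Sigma'$.

Set $\widehat X=\widehat Y+\widehat V$. Since $\E(\widehat Y|\mathcal G)=\E(\widehat Y|W)$, we have $\E(\widehat X|\mathcal G)=X$, so $\widehat X$ is stationary. Its entropy is at most $R+\log(R+1)+2\log S+5+\frac32$. Finally,
\begin{align*}
\nn{\widehat X-X}&\le\nn{\widehat Y-\E(\widehat Y|W)}+\nn{\widehat V-V}\le\sigma+\sqrt{2S}\,A\\
&\le\Big(1+\frac2{\sqrt S}\Big)\nn{Y-X}+(5+2\sqrt2)\sqrt S\,\Sigma' .\qedhere
\end{align*}
\end{proof}

\subsection{Intrinsic stationarity on a set}

A main feature of~\cite{PW1} is that one splitting operator serves all distributions carried by a given set. We now solve the corresponding minimax problem.

\begin{definition}
Let $T\subset\HH$ be nonempty. A splitting code on $T$ consists of countably many points $y_j\in\HH$, of lengths $\ell_j$ with $\sum_je^{-\ell_j}\le1$, and, for each $\xi\in T$, of a probability vector $(\pi_j(\xi))$ with $\sum_j\pi_j(\xi)y_j=\xi$. We set
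\[
\dd_T(R)=\inf\;\sup_{\xi\in T}\Big(\sum_j\pi_j(\xi)|y_j-\xi|^2\Big)^{1/2},
\]
the infimum being over the codes with $\sup_{\xi\in T}\sum_j\pi_j(\xi)\ell_j\le R$. We also set
\[
\gamma_T(R)=\inf\Big\{\sup_{\xi\in T}\sum_{k\ge0}2^{k/2}\dist(\xi,\Gamma_k):\ \Gamma_k\subset\HH,\ 0\le\log|\Gamma_k|\le2^kR\Big\}.
\]
\end{definition}

Up to universal constants, $\gamma_T(1)$ is Talagrand's functional $\gamma_2(T)$. Let $G$ be the isonormal Gaussian process on $\HH$, and let $w(T)$ be the supremum of $\E\max_{\xi\in T'}G(\xi)$ over finite $T'\subset T$. The majorizing measure theorem~\cite{Ta} states that, if $w(T)<+\infty$, there are sets $T_l$ with $|T_l|\le2^{2^l}$ and
\begin{equation}\label{eq:mmt}
\sup_{\xi\in T}\sum_{l\ge0}2^{l/2}\dist(\xi,T_l)\le C_0\,w(T),
\end{equation}
where $C_0$ is universal. The construction below is related to Talagrand's embedding of $T$ in the convex hull of a sequence~\cite{Ta}. For another link between codes and majorizing measures, see~\cite{CR}.

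\begin{thm}\label{thm:set}
For every nonempty $T\subset\HH$ and every $R\ge1$,
\[
\gamma_T(3R)\le4C_0\,\dd_T(R)\qquad\text{and}\qquad\dd_T(2R+2)\le5\,\gamma_T(R).
\]
\end{thm}

\begin{proof}
{\em Lower bound.} Consider a code with mean length at most $R$ and squared error at most $D$ at every $\xi\in T$. The set $\Gamma=\{y_j:\ell_j\le2R\}$ has at most $e^{2R}$ points. By Markov's inequality it carries at least half of the mass of each $\pi(\xi)$. Hence the sets $T^z=\{\xi\in T:|\xi-z|^2\le2D\}$, $z\in\Gamma$, cover $T$.

Fix $z$ and $a>0$, and let $t_j=aG(y_j-z)-\frac{a^2}2|y_j-z|^2$. For $\xi\in T^z$ we have $\sum_j\pi_j(\xi)|y_j-z|^2\le3D$. So, almost surely,
\[
aG(\xi-z)-\frac{3a^2D}2-R\le\sum_j\pi_j(\xi)(t_j-\ell_j)\le\log\sum_je^{t_j-\ell_j}.
\]
The last term does not depend on $\xi$ and has non-positive expectation. Optimizing in $a$ gives $w(T^z)\le\sqrt{6RD}$.

Let $2^{l_0}\le R<2^{l_0+1}$, apply~(\ref{eq:mmt}) to each nonempty $T^z$, and set $\Gamma_k=\bigcup_zT^z_{l_0+k}$. Then $\log|\Gamma_k|\le3\cdot2^kR$, and $\sum_k2^{k/2}\dist(\xi,\Gamma_k)\le C_0\sqrt{12D}$ on $T$.

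\smallskip\noindent{\em Upper bound.} Let $(\Gamma_k)$ be admissible for $\gamma_T(R)$, with a finite value $\gamma$. The code has two kinds of points:

\smallskip
-- the points $z\in\Gamma_0$, with length $R+\log2$;

\smallskip
-- the points $z+2^l(x-x')$, where $z\in\Gamma_0$, $x\in\Gamma_k$, $x'\in\Gamma_{k-1}$ and $k,l\ge1$, with length $R+(1+k+l)\log2+\frac32\,2^kR$.

\smallskip\noindent
Each kind contributes at most $1/2$ to $\sum_je^{-\ell_j}$. Given $\xi\in T$, let $\xi_k$ be a nearest point of $\Gamma_k$ and $\Delta_k=\xi_k-\xi_{k-1}$. Define $A\le(1+\sqrt2)\gamma$ and $(p_k)$ as in Lemma~\ref{lem:ml}, with $\theta=2/3$. Round each nonzero $p_k$, $k\ge1$, down to a power $2^{-l_k}$. Output $\xi_0+2^{l_k}\Delta_k$ with probability $2^{-l_k}$, and $\xi_0$ with the remaining probability.

The mean is $\xi$, and the variance is at most $2A^2/\theta\le25\gamma^2$. The sum $\sum_k2^{-l_k}l_k\log2$ is at most the entropy of the random level, to which~(\ref{eq:Hkappa}) applies. So the mean length is at most $2R+(1+\frac13+\frac43)\log2\le2R+2$.
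\end{proof}

\section{Functional dual quantization}\label{sec:gauss}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of the covariance operator of $X$. For $R>0$ set
\[
g(R)^2=\inf\Big\{\sum_j\frac{\lambda_j}{e^{2\rho_j}-1}:\ \rho_j>0,\ \sum_j\rho_j\le R\Big\}.
\]
For $0<\rho\le R$ we have $2\rho\le e^{2\rho}-1\le2\rho e^{2R}$. The Cauchy--Schwarz inequality and the choice $\rho_j\propto\sqrt{\lambda_j}$ thus give
\begin{equation}\label{eq:g}
\frac{e^{-R}}{\sqrt{2R}}\sum_j\sqrt{\lambda_j}\le g(R)\le\frac1{\sqrt{2R}}\sum_j\sqrt{\lambda_j}.
\end{equation}
The next computation is essentially that of~\cite{DOG}.

\begin{prop}\label{prop:gauss}
One has $\dd^*\le g$, with equality if $X$ is Gaussian.
\end{prop}

\begin{proof}
Center $X$ and use coordinates in an eigenbasis. Adding to $X_j$ independent centered Gaussian noises with summable variances $D_j=\lambda_j/(e^{2\rho_j}-1)$ gives a stationary $Y$ with $I(X;Y)\le\frac12\sum_j\log(1+\lambda_j/D_j)=\sum_j\rho_j$.

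Conversely, let $X$ be Gaussian, let $Y$ be stationary, and set $D_j=\E(Y_j-X_j)^2$. The estimator $\lambda_jY_j/(\lambda_j+D_j)$ of $X_j$ has squared error $\lambda_jD_j/(\lambda_j+D_j)$. Hence $I(X_j;Y_j)\ge\frac12\log(1+\lambda_j/D_j)$. Since the $X_j$ are independent, $I(X;Y)\ge\sum_jI(X_j;Y_j)$.
\end{proof}

Together with Theorem~\ref{thm:main}$(b)$, this gives a non-asymptotic bound of Pierce type for every $X\in L^2_\HH(\Prob)$, namely $\dd(33R)\le8\,g(R)$ for $R\ge1$. In $\R^d$ it requires only a second moment, and stationarity holds on the whole space.

\begin{thm}\label{thm:gauss}
Let $X$ be a Gaussian r.v.\ in $\HH$.

\smallskip\noindent$(a)$ $X$ has a square integrable stationary quantization with finite entropy if and only if $\sum_j\sqrt{\lambda_j}<+\infty$.

\smallskip\noindent$(b)$ Assume that $\lambda_j\sim c\,j^{-b}$ with $c>0$ and $b>2$. Let $\beta_b=\mathrm B(\frac1b,\frac12-\frac1b)$, where $\mathrm B$ is the Beta function. Then
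\[
\dd(R)^2\sim\frac c{2(b-1)}\Big(\frac{\beta_b}2\Big)^bR^{1-b}\qquad\text{as }R\to\infty .
\]
\end{thm}

\begin{proof}
$(a)$ Combine~(\ref{eq:g}) with $g(33R)\le\dd(33R)\le8\,g(R)$.

\smallskip\noindent$(b)$ For $\vartheta>0$, the convex function $\rho\mapsto\lambda_j/(e^{2\rho}-1)+2\vartheta\rho$ is minimal when $\lambda_j=4\vartheta\sinh^2\rho$. These values of $\rho$ are therefore optimal for $g$ at the level
\[
R(\vartheta)=\sum_j\operatorname{arsinh}\sqrt{\frac{\lambda_j}{4\vartheta}}=\int_0^\infty\big|\{j:\lambda_j>4\vartheta\sinh^2\rho\}\big|\,d\rho ,
\]
and $-2\vartheta$ is a subgradient of $g^2$ at $R(\vartheta)$. The map $\vartheta\mapsto R(\vartheta)$ is a decreasing bijection of $(0,\infty)$. Denote its inverse by $\vartheta(\cdot)$. Since $g$ tends to $0$ at infinity, $g(R)^2=2\int_R^\infty\vartheta(r)\,dr$.

The counting function $|\{j:\lambda_j>t\}|$ is equivalent to $(c/t)^{1/b}$ as $t\to0$, and is bounded by a multiple of $t^{-1/b}$ for all $t>0$. By dominated convergence,
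\[
R(\vartheta)\sim\Big(\frac c{4\vartheta}\Big)^{1/b}\int_0^\infty(\sinh\rho)^{-2/b}\,d\rho=\Big(\frac c{4\vartheta}\Big)^{1/b}\frac{\beta_b}2\qquad\text{as }\vartheta\to0 .
\]
Thus $\vartheta(r)\sim\frac c4(\beta_b/2r)^b$, and $g^2$ has the announced behaviour.

It remains to show that $\dd\sim g$. We know that $\dd\ge g$. By Theorem~\ref{thm:main}$(b)$, $\sqrt S\,\Sigma(S)=O(S^{1-b/2})$. Take $S=\lceil R^q\rceil$ with $q(b-2)>b-1$ in Theorem~\ref{thm:coding}. This yields $\dd(R+O(\log R))\le(1+o(1))\,g(R)$. We conclude because $\dd$ is monotone and $g$ is equivalent to a power function.
\end{proof}

\noindent{\bf Remarks.} $\bullet$ Luschgy and Pag\`es~\cite{LP} proved that $e_{n,2}(X)^2\sim\frac{2c}{b-1}(b/2)^b(\log n)^{1-b}$ for $b>1$. The exact price of stationarity is therefore
\[
\lim_{n\to\infty}\frac{\dd(\log n)}{e_{n,2}(X)}=\frac12\Big(\frac{\beta_b}b\Big)^{b/2},\qquad b>2 .
\]
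It tends to $1$ as $b\to\infty$ and to $+\infty$ as $b\downarrow2$. For integrated Brownian motion ($b=4$) it is about $1.72$.

\smallskip\noindent$\bullet$ Fractional Brownian motion with Hurst index $\mathsf h$, viewed in $L^2[0,1]$, has $b=2\mathsf h+1$ (see~\cite{LP}). It admits a quadratic dual quantization if and only if $\mathsf h>1/2$.

\smallskip\noindent$\bullet$ For Brownian motion the obstruction disappears in $L^p(\Prob)$, $1<p<2$. Indeed one can have $\nn{\Delta_k}=O((2^kR)^{-1/2})$ in the proof of Theorem~\ref{thm:main}. Taking $p_k$ proportional to $2^{-\alpha k}$, with $1<\alpha<\frac p{2(p-1)}$, gives a quantization satisfying~(\ref{eq:stat}) with entropy $O(R)$ and $L^p$-error $O(R^{-1/2})$.

\section{Finite grids in high dimension}\label{sec:finite}

We now consider $d_{n,2}(X)$ in the Euclidean space $\R^d$, when $n$ and $d$ are both large. We will use an elementary splitting rule. If $b\in\R^d$ and $|b|_1\le\tau$, let $\widehat b$ equal $\tau\operatorname{sign}(b_l)$ times the $l$-th basis vector with probability $|b_l|/\tau$, and $0$ otherwise. Then $\widehat b$ lies in a grid of $2d+1$ points and
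\begin{equation}\label{eq:cross}
\E\,\widehat b=b,\qquad\E|\widehat b|^2=\tau|b|_1,\qquad\Prob(\widehat b\ne0)=|b|_1/\tau .
\end{equation}
The next lemma combines this rule with a random grid and likelihood weights, as in soft covering arguments (see~\cite{Cu}).

\begin{lemma}\label{lem:finite}
Let $X$ be $\R^d$-valued with $|X|\le B$, and let $Y$ be stationary with $D=\nn{Y-X}^2$. Assume that, given $X=x$, $Y$ has a density $F(x,\cdot)$ with respect to a fixed probability $Q$. Let $L>0$, let $N\ge1$ be an integer, and set $\beta=\Prob(F(X,Y)>L)$. If $0<\varepsilon\le1/2$ and
\[
\big(\sqrt\beta+\sqrt{L/N}\big)\big(1+\sqrt D/B\big)\le\varepsilon^2,
\]
then $d_{n,2}(X)^2\le D/(1-\varepsilon)+3\varepsilon dB^2$ for every $n\ge(2d+1)(N+1)$.
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_N$ be i.i.d.\ with law $Q$ and independent of $X$. Set $w_j=\frac1NF(X,y_j)\ind{F(X,y_j)\le L}$ and
\[
s=\sum_jw_j,\qquad u=\sum_jw_j(y_j-X),\qquad v=\sum_jw_j|y_j-X|^2 .
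\]
Clearly $\E\,v\le D$. By stationarity, $\E(u|X)=-\E\big((Y-X)\ind{F(X,Y)>L}|X\big)$, whose $L^1$-norm is at most $\sqrt{\beta D}$. Given $X$, the terms of $u$ are i.i.d., so $\E|u-\E(u|X)|^2\le LD/N$. Likewise $\E|s-1|\le\beta+\sqrt{L/N}$. Hence $\E(|s-1|+|u|/B)\le\varepsilon^2$, and the event $\mathcal A=\{|s-1|+|u|/B\le\varepsilon\}$ has probability at least $1-\varepsilon$.

On $\mathcal A$, let $\widehat Y=y_j$ with probability $w_j/s$, and set $b=-u/s$. Then $|b|\le2\varepsilon B\le B$. Outside $\mathcal A$, let $\widehat Y=0$ and $b=X$. In both cases the conditional mean of $\widehat Y$ is $X-b$, and $\E|b|\le3\varepsilon B$.

Split $b$ by~(\ref{eq:cross}) with $\tau=\sqrt d\,B$, conditionally independently of $\widehat Y$. For every realization of $(y_j)$, the r.v.\ $\widehat Y+\widehat b$ is stationary and takes at most $(2d+1)(N+1)$ values. Its conditional variance is at most $v/(1-\varepsilon)+dB|b|$. Some realization does at least as well as the average.
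\end{proof}

\begin{thm}\label{thm:finite}
$(a)$ Let $X$ be a bounded r.v.\ in $\R^k$, and let $X^{(m)}$ be the vector formed by $m$ independent copies of $X$. For every $R>0$,
\[
\lim_{m\to\infty}\frac1{\sqrt m}\;d_{\lfloor e^{mR}\rfloor,2}\big(X^{(m)}\big)=\dd^*(R).
\]
$(b)$ There is a universal constant $c>0$ such that, if $X$ is uniformly distributed on a convex body of $\R^d$ and $n\ge(d+3)^{36}$, then
\[
c\,g(5\log n)\le d_{n,2}(X)\le4\,g\big(\tfrac1{36}\log n\big).
\]
\end{thm}

\begin{proof}
$(a)$ {\em Lower bound.} Let $(Y_1,\ldots,Y_m)$ be stationary for $X^{(m)}=(X_1,\ldots,X_m)$ and take at most $e^{mR}$ values. Then $\E(Y_i|X_i)=X_i$ and, by independence, $\sum_iI(X_i;Y_i)\le mR$. The convexity of $(\dd^*)^2$ gives $\sum_i\nn{X_i-Y_i}^2\ge m\,\dd^*(R)^2$.

\smallskip\noindent{\em Upper bound.} The convex function $(\dd^*)^2$ is finite on $(0,\infty)$ by Proposition~\ref{prop:gauss}, hence continuous there. It is thus enough to bound the upper limit by $\nn{X-Y}$ for every stationary $Y$ with $I(X;Y)<R$.

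We first reduce to a finite valued $Y$. For $t\ge\operatorname{ess\,sup}|X|$ let $Y'=Y\ind{|Y|\le t}$ and $b=X-\E(Y'|X)$. Then $|b|\le2t$ and $t\,\E|b|\le\E\big(|Y|^2\ind{|Y|>t}\big)$, which tends to $0$ as $t\to\infty$. Split $b$ by~(\ref{eq:cross}) with $\tau=2t\sqrt k$. Both $\nn{\widehat b}$ and $\Prob(\widehat b\ne0)$ tend to $0$, and so does $H(\widehat b)$. The r.v.\ $Y'+\widehat b$ is bounded and stationary, it tends to $Y$ in $L^2$, and $I(X;Y'+\widehat b)\le I(X;Y)+H(\widehat b)$. Unbiased random rounding of its coordinates to a fine mesh makes it finite valued. This preserves stationarity, does not increase the information, and changes the error by as little as we wish.

So let $Y$ be finite valued, and let $I(X;Y)<R_1<R_2<R$. The function $f(x,y)=\Prob(Y=y|X=x)/\Prob(Y=y)$ is bounded, and $\E\log f(X,Y)=I(X;Y)$. Apply Lemma~\ref{lem:finite} to $m$ independent copies of $(X,Y)$, with $F=\prod_if(x_i,y_i)$, $L=e^{mR_1}$, $N=\lceil e^{mR_2}\rceil$ and $B$ a multiple of $\sqrt m$. By Chernoff's bound, $\beta$ is exponentially small in $m$. So $\varepsilon$ can be taken exponentially small too, and the claim follows.

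\medskip\noindent$(b)$ Center $X$ and use coordinates in an eigenbasis of its covariance.

\smallskip\noindent{\em Lower bound.} We use the solution of the slicing problem by Klartag and Lehec~\cite{KL}: a log-concave density $f$ on $\R^l$ with covariance $C$ satisfies $(\sup f)^{2}\det C\le C_1^{\,l}$, where $C_1$ is universal. Since differential entropy is at least $-\log\sup f$, and marginals of $X$ are log-concave, there is a universal $c_0>0$ with
\[
h(X_1,\ldots,X_l)\ge\frac12\sum_{j\le l}\log(2\pi e\,c_0\lambda_j),\qquad1\le l\le d .
\]
Let $r>0$, let $I(X;Y)\le r$ and set $D_j=\E(X_j-Y_j)^2$. Bounding the entropy of the error by that of a Gaussian vector, we get $\sum_{j\le l}\log(c_0\lambda_j/D_j)\le2r$ for every $l$.

Let $Z$ be Gaussian with the covariance of $X$. By reverse water-filling~\cite{CT}, $\ee^*_Z(r)^2=\sum_j\min(\lambda_j,\vartheta)$, where $\sum_j\log^+(\lambda_j/\vartheta)=2r$. Set $a_j=c_0\min(\lambda_j,\vartheta)$ and $a_{d+1}=0$. If $a_l>a_{l+1}$, then $\lambda_j\le\vartheta$ for all $j>l$, so that $\sum_{j\le l}\log(D_j/a_j)\ge0$. Summation by parts gives
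\[
\sum_j(D_j-a_j)\ge\sum_ja_j\log\frac{D_j}{a_j}=\sum_l(a_l-a_{l+1})\sum_{j\le l}\log\frac{D_j}{a_j}\ge0 .
\]
Thus $\ee^*(r)\ge\sqrt{c_0}\,\ee^*_Z(r)$. By~(\ref{eq:ee}), $\ee(r)\ge\sqrt{c_0}\,\ee_Z(2r)$ for $r\ge8$. Let $R=\log n\ge8$. Theorem~\ref{thm:main}$(a)$, applied to $X$ and then to $Z$, yields
\[
17\,d_{n,2}(X)\ge\Sigma(R)\ge\sqrt{c_0}\,\Sigma_Z(2R)\ge\frac{\sqrt{c_0}}3\,\dd_Z(4R+1)\ge\frac{\sqrt{c_0}}3\,g(5R).
\]

\smallskip\noindent{\em Upper bound.} Now let $R=\frac1{36}\log n$, so that $e^R\ge d+3\ge4$. By~\cite{KLS}, $\sum_jx_j^2/\lambda_j\le d(d+2)$ on the body. Hence $|X|\le B:=(d+1)\sqrt{\lambda_1}$. Let $(\rho_j)$ be optimal for $g(R)$, and set
\[
D_j=\frac{\lambda_j}{e^{2\rho_j}-1},\qquad q(x)=\sum_j\frac{x_j^2}{\lambda_j+D_j},\qquad t(x)=1+\big\lfloor\sqrt{q(x)/R}\big\rfloor .
\]
On the body, $t(x)\le d+1$ and $q(x)\le R\,t(x)^2$. Since $\E\,q(X)=\sum_j(1-e^{-2\rho_j})\le2R$, we have $\E\,t(X)^2\le(1+\sqrt2)^2\le6$.

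Let $Y_j=X_j+t(X)\sqrt{D_j}\,G_j$, where $G$ is an independent standard Gaussian vector. Then $Y$ is stationary and $D\le6\,g(R)^2$. Let $Q$ be the uniform mixture of the laws $\mathcal N\big(0,t^2\operatorname{diag}(\lambda_j+D_j)\big)$, $t=1,\ldots,d+1$. Keeping only the component $t=t(X)$, we get
\begin{align*}
\log F(X,Y)&\le\log(d+1)+\sum_j\rho_j+\frac12\sum_j\Big(\frac{(X_j/t+\sqrt{D_j}\,G_j)^2}{\lambda_j+D_j}-G_j^2\Big)\\
&\le\frac{5R}2+\sum_j\frac{X_j\sqrt{D_j}}{t\,(\lambda_j+D_j)}\,G_j .
\end{align*}
Given $X$, the last sum is a centered Gaussian variable with variance at most $R$. With $L=e^{19R/2}$ and $N=\lceil e^{34R}\rceil$, both $\beta$ and $L/N$ are therefore at most $e^{-49R/2}$. By~(\ref{eq:g}), $\sqrt D\le2B$. As $6e^{-49R/4}\le e^{-10R}$ and $(2d+1)(N+1)\le e^{36R}=n$, Lemma~\ref{lem:finite} applies with $\varepsilon=e^{-5R}$. Finally $\varepsilon dB^2\le\lambda_1e^{-2R}\le g(R)^2$, so that $d_{n,2}(X)^2\le10\,g(R)^2$.
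\end{proof}

Part~$(a)$ applies for instance to the uniform distribution on $[0,1]^d$ with $2^d$ points, or with $1.01^d$ points, a regime which is out of reach of Zador type theorems. Part~$(b)$ shows that, for convex bodies, the covariance matrix determines $d_{n,2}$ up to universal factors in the error and in $\log n$.

\bigskip
\noindent{\sc Further comments:} The restriction to Hilbert norms is not an artefact. Mixing splittings shows that $\dd_{\conv T}(R)\le\dd_T(R)+\operatorname{diam}T$. So Theorem~\ref{thm:set} contains the inequality $\gamma_2(\conv T)\le C\gamma_2(T)$, which fails in $L^p$ for $2<p<\infty$ by a result of Zhang and Zhao~\cite{ZZ}.

Two questions are left open. We do not know whether Theorem~\ref{thm:coding} holds without its last term, at the expense of factors $1+o(1)$ as $R\to\infty$, uniformly in $X$. And for finite grids, the lower bound of Theorem~\ref{thm:main} is general, but we have proved matching upper bounds only in the two settings of Theorem~\ref{thm:finite}.

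\small
\begin{thebibliography}{99}

\bibitem{AR} E.~Akyol and K.~Rose. On constrained randomized quantization. arXiv:1206.2974, 2012.

\bibitem{CR} Y.~Chu and M.~Raginsky. Majorizing measures, codes, and information. arXiv:2305.02960, 2023.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. {\em Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem{Cu} P.~Cuff. Distributed channel synthesis. {\em IEEE Trans. Inform. Theory}, 59, 2013.

\bibitem{DOG} M.~S. Derpich, J.~{\O}stergaard and G.~C. Goodwin. The quadratic Gaussian rate-distortion function for source uncorrelated distortions. arXiv:0801.1703, 2008.

\bibitem{GKMM} V.~Gandikota, D.~Kane, R.~K. Maity and A.~Mazumdar. vqSGD: vector quantized stochastic gradient descent. {\em IEEE Trans. Inform. Theory}, 68, 2022.

\bibitem{Gi} M.~B. Giles. Multilevel Monte Carlo path simulation. {\em Oper. Res.}, 56, 2008.

\bibitem{GL} S.~Graf and H.~Luschgy. {\em Foundations of Quantization for Probability Distributions}. Lecture Notes in Mathematics 1730, Springer, 2000.

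\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. {\em IEEE Trans. Inform. Theory}, 51, 2005.

\bibitem{JP} B.~Jourdain and G.~Pag\`es. Convex order, quantization and monotone approximations of ARCH models. arXiv:1910.00799, 2019.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. {\em Discrete Comput. Geom.}, 13, 1995.

\bibitem{KL} B.~Klartag and J.~Lehec. Affirmative resolution of Bourgain's slicing problem using Guan's bound. {\em Geom. Funct. Anal.}, 35, 2025.

\bibitem{LE} C.~T. Li and A.~El~Gamal. Strong functional representation lemma and applications to coding theorems. {\em IEEE Trans. Inform. Theory}, 64, 2018.

\bibitem{Liu} J.~Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682, 2025.

\bibitem{LP} H.~Luschgy and G.~Pag\`es. Sharp asymptotics of the functional quantization problem for Gaussian processes. {\em Ann. Probab.}, 32, 2004.

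\bibitem{McL} D.~McLeish. A general method for debiasing a Monte Carlo estimator. {\em Monte Carlo Methods Appl.}, 17, 2011.

\bibitem{Ne} I.~Newman. Private vs.\ common random bits in communication complexity. {\em Inform. Process. Lett.}, 39, 1991.

\bibitem{PW1} G.~Pag\`es and B.~Wilbertz. Intrinsic stationarity for vector quantization: Foundation of dual quantization. {\em SIAM J. Numer. Anal.}, 50, 2012. arXiv:1010.4642.

\bibitem{PW2} G.~Pag\`es and B.~Wilbertz. Sharp rate for the dual quantization problem. arXiv:1012.3441, 2010.

\bibitem{Pi} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. {\em S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{RG} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. {\em Oper. Res.}, 63, 2015.

\bibitem{SSR} M.~Safaryan, E.~Shulgin and P.~Richt\'arik. Uncertainty principle for communication compression in distributed and federated learning and the search for an optimal compressor. {\em Inf. Inference}, 11, 2022.

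\bibitem{Ta} M.~Talagrand. {\em Upper and Lower Bounds for Stochastic Processes}. Second edition, Springer, 2021.

\bibitem{Za} I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321, 2026.

\bibitem{ZZ} H.~W.~J. Zhang and C.~Zhao. Convex-hull instability of the $\gamma_2$-functional in $L^p$. arXiv:2609.06614, 2026.

\end{thebibliography}

\normalsize
\appendix
\section*{Appendix}

Here is a summary of the two theories in the quadratic Hilbert setting, with $R=\log n$. The first two rows hold up to universal factors in the error and in $R$. The last two rows concern Gaussian vectors and give the squared error as $R\to\infty$.

\bigskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l||c|c|}
 & regular & dual\\
\hline\hline
error for a distribution & $\ee(R)$ & $\sum_k2^{k/2}\ee(2^kR)$\\
\hline
error on a set $T$ & covering radius with $n$ points & $\gamma_T(R)$\\
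\hline
finite error & always & iff $\sum_k2^{k/2}\ee(2^k)<+\infty$\\
\hline\hline
$\lambda_j\sim cj^{-b}$, $b>2$ & $\frac{2c}{b-1}(b/2)^bR^{1-b}$ & $\frac c{2(b-1)}(\beta_b/2)^bR^{1-b}$\\
\hline
Brownian motion & $\frac2{\pi^2R}$ & $+\infty$\\
\hline
\end{tabular}
\end{center}

\end{document}
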